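\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\cro}{cro}
\DeclareMathOperator{\lcro}{lcro}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\aut}{aut}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Crossings, increasing forests and block sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josuat-Verg\`es and Rubey counted set partitions and permutations by crossings, with formulas modelled on that of Touchard and Riordan. Kim and Stanton later found such a formula for the Askey-Wilson moments. We prove one for increasing forests, with an independent weight for every vertex degree. It contains these results, and it also counts set partitions with any prescribed block sizes by Nica's left-reduced crossings. For ordinary crossings, we determine all weights on block sizes that admit an expansion with the quadratic exponents of the Touchard-Riordan formula: singletons apart, they are the geometric ones.

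The main step is a factorisation of a $q$-difference operator, which takes the place of continued fractions. Block sizes are handled by a noncommutative version of it.
\end{abstract}

\maketitle

\section{Introduction}

We want to count arc diagrams by crossings while keeping track of the degrees of their vertices, or of the sizes of their components. The known formulas come from orthogonal polynomials and depend on a few parameters. Ours depend on two arbitrary power series.

An \emph{arc} on $\{1,\dots,n\}$ is a pair $(i,j)$ with $i<j$. A \emph{crossing} is a pair of arcs $(i,j)$, $(k,l)$ with $i<k<j<l$, and $\cro$ denotes the number of crossings. A set partition $\pi\in\Pi_n$ is drawn by joining consecutive elements of each block, and $|\pi|$ is its number of blocks. We write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$, $(q)_m=(q;q)_m$ and $\qbin mj=(q)_m/((q)_j(q)_{m-j})$. Touchard~\cite{Tou} and Riordan~\cite{Rio} showed that, summing over the perfect matchings of $2n$ points,
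\begin{equation}\label{eq:TR}
(1-q)^n\sum_M q^{\cro(M)}=\sum_{k\ge0}(-1)^k\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)q^{\binom{k+1}2}.
\end{equation}
Our starting point is the analogue for set partitions.

\begin{theo}[Josuat-Verg\`es, Rubey~\cite{JR}]\label{th:JR}
The sum of $(1-q)^{n-k}q^{\cro(\pi)}$ over the partitions $\pi\in\Pi_n$ with $k$ blocks is
\[
\sum_{j=0}^k\sum_{i=j}^{n-k}(-1)^i\left(\tbinom n{k+i}\tbinom n{k-j}-\tbinom n{k+i+1}\tbinom n{k-j-1}\right)\qbin ij q^{\binom{j+1}2}.
\]
\end{theo}

Both formulas pair ballot numbers, which do not involve $q$, with a \emph{remainder}, which does not involve $n$. Permutations are treated in the same way in~\cite{JR}. Formulas of this shape were then found for the Al-Salam-Chihara moments by Josuat-Verg\`es~\cite{JV}, and for the Askey-Wilson moments by Kim and Stanton~\cite{KS}, who built on work of Corteel, Stanley, Stanton and Williams~\cite{CSSW}.

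An \emph{increasing forest} is a set of arcs such that each vertex is the right end of at most one arc. A \emph{root} is the right end of no arc, and the \emph{degree} of a vertex is the number of arcs of which it is the left end. Thus set partitions are the forests with all degrees at most $1$. The following forest has roots $1$ and $2$, and three crossings:
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(50,19)(0,-5)
\put(0,0){\line(1,0){50}}
\multiput(0,0)(10,0){6}{\circle*{1}}
\put(-1,-4){$1$}\put(9,-4){$2$}\put(19,-4){$3$}
\put(29,-4){$4$}\put(39,-4){$5$}\put(49,-4){$6$}
\qbezier(0,0)(10,12)(20,0)\qbezier(0,0)(20,24)(40,0)
\qbezier(10,0)(20,12)(30,0)\qbezier(20,0)(35,18)(50,0)
\end{picture}
\end{center}

Let $A(x)=\sum_{r\ge0}a_rx^r$ and $B(x)=\sum_{r\ge0}b_rx^r$ be power series with $a_0=1$. A vertex of degree $r$ has weight $(q)_rb_r$ if it is a root, and $(q)_ra_r$ otherwise. The weight $\wt(F)$ of a forest is $q^{\cro(F)}$ times the product of its vertex weights. The factors $(q)_r$ play the part of the powers of $1-q$ above. Taking $a_0=1$ loses nothing, as the number of non-roots is the sum of the degrees.

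Let $\mathcal F_{n,h}$ be the set of increasing forests on $\{1,\dots,n+h\}$ whose last $h$ vertices are non-roots of degree $0$, and put
\[
\mu_n(x)=\sum_{h\ge0}\frac{x^h}{(q)_h}\sum_{F\in\mathcal F_{n,h}}\wt(F).
\]
In particular, $\mu_n(0)$ is the total weight of the forests on $n$ vertices. Finally, let $\Phi(x)=A(x)+xB(x)=\sum_j\phi_jx^j$, and
\begin{gather}
\rho(x)=\frac{z\Phi(x)-x\Phi(z)}{z-x}=1-\sum_{j>e\ge1}\phi_jx^ez^{j-e},\label{eq:rho}\\
P_{n,k}=\frac{k+1}{n+1}[z^{n-k}]\Phi(z)^{n+1}=[z^{n-k}]\Phi(z)^n\bigl(\Phi(z)-z\Phi'(z)\bigr).\label{eq:P}
\end{gather}
The $P_{n,k}$ are our ballot numbers. The main result evaluates the remainder.

\begin{theo}\label{th:main}
For all $A$ and $B$ as above,
\begin{equation}\label{eq:main}
\mu_n(x)=\sum_{k=0}^nP_{n,k}\,[z^k]K(x,z),
\end{equation}
where $K(x,z)$ is the power series
\begin{equation}\label{eq:Kx}
\sum_{m\ge j\ge0}(-1)^jq^{\binom{j+1}2-mj}\qbin mj\left(\frac zx\right)^m\frac{A(x)A(qx)\cdots A(q^{j-1}x)}{\rho(x)\rho(qx)\cdots\rho(q^jx)}.
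\end{equation}
With $\eta_e=[x^e]\,\rho(qx)/A(x)$, its value at $x=0$ is
\begin{equation}\label{eq:K0}
K(0,z)=\sum_{l\ge0}\ \sum_{0=s_0<s_1<\dots<s_l}(q)_{s_l}z^{s_l}\prod_{i=1}^l\frac{q^{s_{i-1}}\eta_{s_i-s_{i-1}}}{1-q^{s_i}}.
\end{equation}
If $A$ and $B$ are polynomials, write $A(x)=\prod_i(1-\alpha_ix)$ and $\rho(x)=\prod_j(1-\beta_jx)$, where the $\beta_j$ are algebraic in $z$. Then, summing over vectors $u$ and $v$ of nonnegative integers, with sums $|u|$ and $|v|$,
\begin{equation}\label{eq:Kpol}
K(0,z)=\sum_{u,v}(q)_{|u|+|v|}\prod_i\frac{(\alpha_iz)^{u_i}}{(q)_{u_i}}\prod_j\frac{(-\beta_jz)^{v_j}q^{\binom{v_j+1}2}}{(q)_{v_j}}.
\end{equation}
\end{theo}

All the earlier formulas mentioned above belong to the case where $\Phi$ has degree at most $2$. Without crossings, the enumeration of increasing forests by degrees is classical, see Bergeron, Flajolet and Salvy~\cite{BFS}.

A set partition may also be drawn by joining the minimum of each block to all its other elements. The crossings of this drawing are the \emph{left-reduced crossings} of Nica~\cite{Nic}, and we denote their number by $\lcro(\pi)$. For an integer partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$, let $\Pi_\lambda$ be the set of set partitions with these block sizes. Let $\aut(\lambda)$ be the product of the factorials of the multiplicities of the parts.

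\begin{theo}\label{th:stars}
We have
\begin{multline*}
\sum_{\pi\in\Pi_\lambda}q^{\lcro(\pi)}=\frac{n!}{\aut(\lambda)\prod_i(q)_{\lambda_i-1}}\sum_{m=0}^k\frac{(-1)^m}{(n-k+m+1)!}\\
\times\sum_{i_1,\dots,i_m}(1+\lambda_{i_1}+\dots+\lambda_{i_m})\sum_s(q)_{s_m}\prod_{l=1}^m\frac{q^{s_l}}{1-q^{s_l}}.
\end{multline*}
Here $(i_1,\dots,i_m)$ runs over sequences of distinct elements of $\{1,\dots,k\}$, and $s$ over integer sequences with $s_0=0$ and $0<s_l-s_{l-1}<\lambda_{i_l}$ for $1\le l\le m$.
\end{theo}

At $q=0$ this is Kreweras' formula for noncrossing partitions~\cite{Kre}, and for $\lambda=(2,\dots,2)$ it is~\eqref{eq:TR}. A different extension of the Touchard-Riordan polynomials to arbitrary block sizes, by the interlacing number, was studied by Prasad and Ram~\cite{PR} and by Ram and Schlosser~\cite{RS}. It counts standard tableaux at $q=0$.

One would also like to prescribe the block sizes in Theorem~\ref{th:JR} itself, keeping the statistic $\cro$. Let $\kappa_1,\kappa_2,\dots$ lie in a field $\mathbf k$ of characteristic $0$, over which $q$ and $y$ are indeterminates. Define $P_{n,k}$ by~\eqref{eq:P} with $\Phi(z)=1+y\sum_j\kappa_jz^j$. As $P_{n,n}=1$, there is a unique series $J=\sum_my^mJ_m(z)$ in $\mathbf k[q,y][[z]]$ such that, for all $n$,
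\begin{equation}\label{eq:J}
\sum_{\pi\in\Pi_n}(1-q)^{n-|\pi|}y^{|\pi|}q^{\cro(\pi)}\prod_{V\in\pi}\kappa_{|V|}=\sum_{k=0}^nP_{n,k}\,[z^k]J.
\end{equation}
We give an exact operator formula for $J$ in Proposition~\ref{prop:nc}. In~\eqref{eq:TR} and in Theorems~\ref{th:JR} and~\ref{th:stars}, the part of the remainder that accounts for $m$ blocks is divisible by $q^{\binom{m+1}2}$. The next result says exactly when $J$ has this property.

\begin{theo}\label{th:blocks}
The series $J_m$ is divisible by $q^{m+1}$ for all $m\ge2$. Moreover:
\begin{itemize}
\item if there is $c$ such that $\kappa_j=\kappa_2c^{j-2}$ for all $j\ge3$, then $J_m$ is divisible by $q^{\binom{m+1}2}$ for all $m$;
\item otherwise, $J_m$ fails to be divisible by $q^{m+2}$ for infinitely many $m$.
\end{itemize}
\end{theo}

So, up to scaling and the weight of singletons, \eqref{eq:TR} and Theorem~\ref{th:JR} are the only formulas with quadratic exponents in the family~\eqref{eq:J}.

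Section~\ref{sec:hist} encodes forests by an operator. In Section~\ref{sec:fact} we factorise it and prove Theorem~\ref{th:main}. Section~\ref{sec:spec} recovers the known formulas and derives Theorem~\ref{th:stars}. Section~\ref{sec:blocks} is devoted to Theorem~\ref{th:blocks}.

\section{Forests, operators and histoires}\label{sec:hist}

We work with formal power series over a field containing $\mathbb Q(q)$ and the weights. A series is identified with the operator of multiplication by it. Put
\[
\sigma f(x)=f(qx),\qquad D=\frac1x(1-\sigma),\qquad X=B+AD=\frac{\Phi(x)}x-\frac{A(x)}x\,\sigma,
\]
so that $Dx^h=(1-q^h)x^{h-1}$. The following lemma is an instance of Viennot's ``histoires''~\cite{Vie}. Blasiak and Flajolet~\cite{BlF} explain the link between first order operators and increasing trees, and that between $q$-derivatives and crossings. The case $A=1$ is due to Nica~\cite{Nic}.

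\begin{lem}\label{lem:hist}
We have $\mu_n(x)=X^n1$.
\end{lem}

\begin{proof}
At each vertex of a forest $F$, choose an order on the arcs leaving it to the right. Split the vertex into consecutive points: first the end of its incoming arc, if any, then the beginnings of its outgoing arcs in the chosen order. This produces a matching.

Two arcs with different left ends in $F$ cross in the matching exactly when they cross in $F$. Two arcs with the same left end cross exactly when the chosen order agrees with that of their right ends. Give each crossing of the matching the weight $q$, and each arc the weight $1-q$. Since the inversion polynomial of the permutations of $r$ letters is $(q)_r/(1-q)^r$, the sum over all orders is $q^{\cro(F)}\prod_v(q)_{\deg v}$.

Now build these objects from left to right, recording by $x^h$ that $h$ arcs are open. A root opens some number $r$ of arcs and contributes $b_rx^r$, so it acts as $B$. A non-root first closes an open arc. If this is the $i$th most recent one, then it is crossed by exactly $i-1$ arcs opened after it. Closing therefore has total weight $(1-q)(1+\dots+q^{h-1})$ and acts as $D$. The vertex then opens its own arcs, so altogether it acts as $AD$. Hence $\mathcal F_{n,h}$ has total weight $(D^hX^n1)(0)=(q)_h[x^h]X^n1$.
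\end{proof}

\section{A factorisation}\label{sec:fact}

Penaud~\cite{Pen}, and after him Josuat-Verg\`es and Rubey, separate the ballot numbers from the remainder by decomposing paths. Algebraically, this is the substitution $t=z/\Phi(z)$ familiar from the kernel method~\cite{BaF}. Indeed, Lagrange inversion gives $[t^n]\Phi(z)z^k=[t^{n+1}]z^{k+1}=P_{n,k}$. Thus~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:gf}
K(x,z)=\sum_{n\ge0}\frac{\mu_n(x)z^n}{\Phi(z)^{n+1}}=\bigl(\Phi(z)-zX\bigr)^{-1}1,
\end{equation}
where the second equality is Lemma~\ref{lem:hist}. We take~\eqref{eq:gf} as the definition of $K$.

Let $g(x)=\sum_mg_mx^m$ be the series determined by $g_0=1$ and
\begin{equation}\label{eq:g}
A(x)g(x)=\rho(qx)g(qx).
\end{equation}
It exists and is unique, with coefficients that are power series in $z$, since~\eqref{eq:g} amounts to
\begin{equation}\label{eq:grec}
(1-q^m)g_m=\sum_{s=0}^{m-1}q^s\eta_{m-s}g_s\qquad(m\ge1).
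\end{equation}
This series removes both $A$ and $B$ from the operator that we have to invert.

\begin{lem}\label{lem:fact}
As operators on power series in $x$ and $z$,
\[
g\,\bigl(\Phi(z)-zX\bigr)=(1-zD)\,\rho\,g.
\]
\end{lem}

\begin{proof}
Applied to a series $f$, the right-hand side gives
\[
\Bigl(1-\frac zx\Bigr)\rho(x)g(x)f(x)+\frac zx\rho(qx)g(qx)f(qx).
\]
By~\eqref{eq:rho} we have $(1-z/x)\rho(x)=\Phi(z)-z\Phi(x)/x$. With~\eqref{eq:g}, the expression becomes
\[
g(x)\Bigl(\Phi(z)f(x)-z\,\frac{\Phi(x)f(x)-A(x)f(qx)}x\Bigr)=g\,\bigl(\Phi(z)-zX\bigr)f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Applying Lemma~\ref{lem:fact} to $K$ gives $(1-zD)(\rho gK)=g$. Therefore
\begin{equation}\label{eq:KD}
K(x,z)=\frac1{\rho(x)g(x)}\sum_{m\ge0}z^mD^mg(x).
\end{equation}
By the action of $D^m$ on monomials and the $q$-binomial theorem,
\[
D^m=x^{-m}\prod_{i=0}^{m-1}(1-q^{-i}\sigma)=x^{-m}\sum_{j=0}^m(-1)^jq^{\binom{j+1}2-mj}\qbin mj\sigma^j.
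\]
Iterating~\eqref{eq:g} gives $g(q^jx)/g(x)=\prod_{i=0}^{j-1}A(q^ix)/\rho(q^{i+1}x)$, and~\eqref{eq:Kx} follows.

At $x=0$, Equation~\eqref{eq:KD} reads
\begin{equation}\label{eq:Kg}
K(0,z)=\sum_{m\ge0}(q)_mg_mz^m,
\end{equation}
and iterating~\eqref{eq:grec} turns this into~\eqref{eq:K0}. For the polynomial case we use Euler's two series
\[
e(x)=\sum_{u\ge0}\frac{x^u}{(q)_u},\qquad \bar e(x)=\sum_{v\ge0}\frac{(-x)^vq^{\binom{v+1}2}}{(q)_v}.
\]
They satisfy $(1-x)e(x)=e(qx)$ and $\bar e(x)=(1-qx)\bar e(qx)$. Hence the product $\prod_ie(\alpha_ix)\prod_j\bar e(\beta_jx)$ satisfies~\eqref{eq:g}, and equals $g$. Then~\eqref{eq:Kg} is~\eqref{eq:Kpol}, with the terms grouped according to $m=|u|+|v|$.
\end{proof}

\begin{rem}
Let the $a_r$ ($r\ge1$) and the $b_r$ be indeterminates. As the $s_i$ are distinct, the denominators in each term of~\eqref{eq:K0} cancel. Each $\eta_e$ has degree at most $1$ in the $b_r$, with linear part divisible by $q$. A contribution of degree $m$ in the $b_r$ therefore has $l\ge m$, and is divisible by $q^{\binom l2+m}$, hence by $q^{\binom{m+1}2}$. So the quadratic exponents persist for all degree weights.
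\end{rem}

\section{Specialisations}\label{sec:spec}

\subsection{Matchings, set partitions and permutations}
Take $A=(1-ax)(1-bx)$ and $\Phi=1+dx+cx^2$. Then
\[
Xx^h=(1-q^h)x^{h-1}+\bigl(d+(a+b)q^h\bigr)x^h+(c-abq^h)x^{h+1}.
\]
Thus $\mu_n(0)$ counts, after reversal, the weighted Motzkin paths $\mathcal M_n(a,b,c,d;q)$ to which all four enumerations of~\cite{JR} are reduced. Here $\rho=1-cxz$, and~\eqref{eq:Kpol} becomes
\begin{equation}\label{eq:ASC}
K(0,z)=\sum_{u,v,j\ge0}\frac{(q)_{u+v+j}}{(q)_u(q)_v(q)_j}\,a^ub^v(-c)^jq^{\binom{j+1}2}z^{u+v+2j}.
\end{equation}
This is the Al-Salam-Chihara formula of~\cite{JV}. For $(a,b,c,d)=(0,0,1,0)$ it gives~\eqref{eq:TR}. For set partitions with weight $y$ per block we have $A=1+x$ and $B=y(1+x)$, so that
\begin{gather*}
K(0,z)=\sum_{i\ge j\ge0}(-1)^i\qbin ijq^{\binom{j+1}2}y^jz^{i+j},\\
P_{n,i+j}=[z^{n-i-j}](1+z)^n(1+yz)^n(1-yz^2).
\end{gather*}
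Taking the coefficient of $y^k$ in~\eqref{eq:main} at $x=0$ gives Theorem~\ref{th:JR}.

\subsection{Askey-Wilson moments}
Let $0<q<1$ and $|a|,|b|,|c|,|x|<1$, and let $\omega_n(x)$ be the $n$th moment of $2\cos\theta$ for the normalised Askey-Wilson weight with parameters $a,b,c,x$. The unnormalised weight depends on $x$ through the factor $1/\bigl((xe^{i\theta};q)_\infty(xe^{-i\theta};q)_\infty\bigr)$. Up to a factor free of $x$, its mass is
\[
\frac{(abcx;q)_\infty}{(ax;q)_\infty(bx;q)_\infty(cx;q)_\infty},
\]
see~\cite[Section~6.1]{GR}. Replacing $x$ by $qx$ multiplies the weight by $1+x^2-2x\cos\theta$. Therefore
\[
(1+x^2)\omega_n(x)-x\omega_{n+1}(x)=A(x)\omega_n(qx),\quad A(x)=\frac{(1-ax)(1-bx)(1-cx)}{1-abcx}.
\]
This says that $\omega_{n+1}=X\omega_n$ with $\Phi=1+x^2$, and so $\omega_n(x)=\mu_n(x)$. Now $P_{n,n-2s}=\binom ns-\binom n{s-1}$ and $\rho=1-xz$. Expanding $1/(xz;q)_{j+1}$ in~\eqref{eq:Kx}, we find that $[z^k]K(x,z)$ is
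\[
\sum_{j+p\le k}(-1)^jq^{\binom{j+1}2-(k-p)j}\qbin{k-p}j\qbin{j+p}jx^{2p-k}\frac{(ax;q)_j(bx;q)_j(cx;q)_j}{(abcx;q)_j}.
\]
With this value, \eqref{eq:main} is the formula of Kim and Stanton~\cite[Theorem~2.2]{KS}, all four parameters being free.

\subsection{Set partitions, left-reduced crossings}
\begin{proof}[Proof of Theorem~\ref{th:stars}]
Take $A=1$ and $b_{j-1}=\kappa_j$, with indeterminates $\kappa_j$. In a forest of nonzero weight, every arc now starts at a root. These forests are the drawings that define $\lcro$, so
\[
[\kappa_{\lambda_1}\cdots\kappa_{\lambda_k}]\,\mu_n(0)=\prod_i(q)_{\lambda_i-1}\sum_{\pi\in\Pi_\lambda}q^{\lcro(\pi)}.
\]
We have $\Phi(z)=1+\sum_j\kappa_jz^j$ and $z^e\eta_e=-q^e\sum_{j>e}\kappa_jz^j$ for $e\ge1$. By~\eqref{eq:K0},
\[
K(0,z)=\sum_{m\ge0}(-1)^m\sum_{j_1,\dots,j_m}\kappa_{j_1}\cdots\kappa_{j_m}z^{j_1+\dots+j_m}\sum_s(q)_{s_m}\prod_{l=1}^m\frac{q^{s_l}}{1-q^{s_l}},
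\]
where $s_0=0$ and $0<s_l-s_{l-1}<j_l$. A sequence $(j_1,\dots,j_m)$ contributes only if these parts can be removed from $\lambda$. Let $\nu$ be what is left, and let $p=j_1+\dots+j_m$. By the multinomial theorem, the coefficient of $\prod_i\kappa_{\nu_i}$ in $P_{n,p}$ is
\[
\frac{(p+1)\,n!}{(n-k+m+1)!\,\aut(\nu)}.
\]
There are $\aut(\lambda)/\aut(\nu)$ sequences of distinct indices with $\lambda_{i_l}=j_l$ for all $l$. The theorem now follows from~\eqref{eq:main}.
\end{proof}

For small blocks, \eqref{eq:Kpol} gives shorter sums. For instance, the sum of $q^{\lcro(\pi)}$ over the partitions of $\{1,\dots,3n\}$ into triples is
\[
\frac1{(q)_2^n}\sum_{k=0}^n\frac{3k+1}{3n+1}\binom{3n+1}{n-k}\sum_{j=0}^k\sum_{i=k}^{2k-j}(-1)^i\frac{i-j}{k-j}\binom{k-j}{i-k}\qbin{i+j}jq^{\binom{i+1}2+\binom{j+1}2},
\]
where $(i-j)/(k-j)$ is read as $1$ when $i=j=k$. Indeed, $\Phi=1+x^3$ gives $\rho=1-z^2x-zx^2$, so $\beta_1z$ and $\beta_2z$ have sum $z^3$ and product $-z^3$. It remains to pair the terms $v=(i,j)$ and $v=(j,i)$, and to use Waring's formula $(\beta_1z)^d+(\beta_2z)^d=\sum_{l\le d/2}\frac d{d-l}\binom{d-l}lz^{3(d-l)}$ for $d=i-j\ge1$. For $n=2$ the result is $3+2q+3q^2+q^3+q^4$.

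\section{Ordinary crossings and block sizes}\label{sec:blocks}

In this section $\Phi=1+y\sum_j\kappa_jz^j$, and $\nu_n$ is the left-hand side of~\eqref{eq:J}. As in~\eqref{eq:gf}, we have $J=\sum_n\nu_nz^n/\Phi^{n+1}$.

\subsection{A noncommutative factorisation}
An open arc must now remember how much of its block is still to come. The resulting model is a version of the $q$-Fock space construction of Anshelevich~\cite{Ans}, for the statistic that Biane~\cite{Bia} calls restricted crossings.

Let $x_1,x_2,\dots$ be noncommuting letters, and put $x_0=1$. We work with power series in $z$ whose coefficients are polynomials in these letters over $\mathbf k(q)[y]$. Let $\varepsilon$ take the coefficient of the empty word. For a word $w$ of length $h$, put $\sigma w=q^hw$, and for $r\ge1$ put
\[
\partial_rw=(1-q)\sum_{i:\,w_i=x_r}q^{i-1}\,w_1\cdots w_{i-1}w_{i+1}\cdots w_h.
\]
Then $\partial_r(uv)=(\partial_ru)v+(\sigma u)\partial_rv$. With elements acting by left multiplication, redefine
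\[
D=\sum_{r\ge1}x_{r-1}\partial_r,\qquad B=y\sum_{j\ge1}\kappa_jz^jx_{j-1},\qquad X=B+D.
\]

We claim that $z^n\nu_n=\varepsilon(X^n1)$. Read a set partition from left to right, and list its open arcs in a word, the most recent first. An arc is written $x_r$ if $r$ elements of its block remain to be read. The minimum of a block of size $j$ puts $x_{j-1}$ in front, with weight $y\kappa_jz^j$. Any other element closes an arc, say the $i$th one, written $x_r$. This has weight $(1-q)q^{i-1}$, deletes the letter, and puts $x_{r-1}$ in front. These two operations are $B$ and $D$, which proves the claim.

Since $D$ lowers the sum of the indices in a word, every polynomial is killed by some power of $D$. It follows, one power of $z$ at a time, that $T^nw\to0$ for every $w$ and every operator $T$ that commutes with $z$ and is congruent to $D$ modulo $z$. This justifies the geometric series below. In particular, $J=\varepsilon\bigl((\Phi-X)^{-1}1\bigr)$.

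Put $f_r=y\sum_{j>r}\kappa_jz^j$ and $f=\sum_{r\ge1}f_rx_r$, and consider Euler's mutually inverse series
\[
E=\sum_{m\ge0}\frac{(qf)^m}{(q)_m},\qquad E^{-1}=\sum_{m\ge0}\frac{(-qf)^mq^{\binom m2}}{(q)_m}.
\]

\begin{prop}\label{prop:nc}
Let $T=\sum_{r\ge1}E^{-1}x_{r-1}E\,\partial_r$. Then $J=\sum_{n\ge0}\varepsilon(T^nE^{-1})$.
\end{prop}

\begin{proof}
Let $G=\sum_mf^m/(q)_m$, a series modelled on the product-form stationary measures of multiclass queues~\cite{Kel}. We have $\sigma G=E=(1-f)G$. From $\partial_rf^m=(1-q^m)f_rf^{m-1}$ we get $\partial_rG=f_rG$. Moreover,
\[
B+\sum_{r\ge1}f_rx_{r-1}=\Phi-1+f.
\]
The product rule for $\partial_r$ now gives, for every $w$,
\[
(\Phi-X)(Gw)=(1-f)Gw-\sum_{r\ge1}x_{r-1}E\,\partial_rw=E\,(1-T)w.
\]
Hence $(\Phi-X)^{-1}1=G\,(1-T)^{-1}E^{-1}$. We conclude since $\varepsilon$ is multiplicative and $\varepsilon(G)=1$.
\end{proof}

This is the analogue of~\eqref{eq:KD}, with $T$ in place of $D$. The two operators differ because $E$ does not commute with the letters.

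\subsection{The lowest terms of the remainder}
Let $R(z)=\sum_j\kappa_jz^{j-1}$, and suppose that $R$ is not constant. The quotients $p_r=\sum_{j>r}\kappa_jz^j/(z^2R'(z))$, for $r\ge1$, lie in $\mathbf k[[z]]$ and have sum $1$. Define
\begin{equation}\label{eq:Theta}
\Theta(u)=\sum_{r\ge1}p_r(1-u)^{r-1}=\frac{R(z)-R((1-u)z)}{uzR'(z)},\qquad\frac1{\Theta(u)}=\sum_{m\ge0}\theta_m(z)u^m.
\end{equation}

\begin{lem}\label{lem:low}
For $m\ge2$,
\[
J_m\equiv q^{m+1}\bigl(z^2R'(z)\bigr)^m\bigl(\theta_m(z)+\delta_{m,2}\bigr)\pmod{q^{m+2}}.
\]
\end{lem}

\begin{proof}
In Proposition~\ref{prop:nc}, the variable $y$ occurs only through $F=qf$. Substitute $y=Y/q$. Then $F=\tau\sum_rp_rx_r$, where $\tau=Yz^2R'(z)$, is free of $q$. Hence $T$ and $W=(1-T)^{-1}E^{-1}$ are regular at $q=0$. We compute $J=\varepsilon(W)$ modulo $q^2$, with $Y$ fixed.

Let $\chi$ be the homomorphism sending every letter to $1$, so that $\chi(F)=\tau$. Let $\chi_1$ take the sum of the coefficients of the words of length $1$. A word $w$ of length $h$ has $\chi(Tw)=1-q^h$. Thus $\chi\circ(1-T)=\chi\circ\sigma$, and $\chi(\sigma W)=\chi(E^{-1})$. Modulo $q^2$, this reads
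\begin{equation}\label{eq:first}
J+q\chi_1(W)\equiv1-\tau+q(\tau^2-\tau).
\end{equation}

We need $\chi_1(W)$ only at $q=0$. There $E^{-1}=1-F$, and $T$ becomes the operator $T_0$ given by
\[
T_01=0,\qquad T_0(x_rw)=(1-F)x_{r-1}(1-F)^{-1}w.
\]
Put $\psi=\chi_1\circ(1-T_0)^{-1}$, so that $\psi=\chi_1+\psi\circ T_0$ and $\psi(1)=0$. The value we need is $\psi(1-F)=-\psi(F)$.

We first show that, for all $w$ and all $r\ge1$,
\begin{equation}\label{eq:last}
\psi(wx_r)=\chi(w)\psi(x_r).
\end{equation}
Let $\Delta(w)$ be the difference of the two sides. For a nonempty word $w$ we have $\chi_1(wx_r)=0$, $T_0(wx_r)=(T_0w)x_r$ and $\chi(T_0w)=\chi(w)$. Hence $\Delta(w)=\Delta(T_0w)$. This also holds for $w=1$, where both sides vanish. As $T_0^nw\to0$, we get $\Delta=0$.

Since $T_0x_1=1$, we have $\psi(x_1)=1$. For $r\ge2$, write
\[
T_0x_r=(1-F)x_{r-1}+(1-F)x_{r-1}(1-F)^{-1}F.
\]
Then~\eqref{eq:last} gives $\psi(x_r)=1+(1-\tau)\psi(x_{r-1})+\psi(F)$. Consequently, for all $r\ge1$,
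\[
\psi(x_r)=(1-\tau)^{r-1}+\bigl(1+\psi(F)\bigr)\frac{1-(1-\tau)^{r-1}}\tau.
\]
Multiplying by $\tau p_r$ and summing over $r$, we obtain
\[
\psi(F)=\tau\Theta(\tau)+\bigl(1+\psi(F)\bigr)\bigl(1-\Theta(\tau)\bigr),
\]
that is, $\psi(F)=\tau-1+1/\Theta(\tau)$. So~\eqref{eq:first} becomes
\[
\sum_mY^mq^{-m}J_m\equiv1-\tau+q\Bigl(\tau^2-1+\frac1{\Theta(\tau)}\Bigr)\pmod{q^2}.
\]
The lemma follows by comparing the coefficients of $Y^m$.
\end{proof}

For partitions into triples, $R=z^2$ and $\Theta(u)=1-u/2$. The lowest term of $J_m$ is then $q^{m+1}z^{3m}$ for every $m\ge3$, and $5q^3z^6$ for $m=2$. The latter can be checked by hand. The ten partitions of six points into triples have crossing polynomial $3+4q+2q^2+q^3$, whence $J_2=(5q^3-5q^4+2q^5-2q^6+q^7)z^6$.

\subsection{The classification}
\begin{proof}[Proof of Theorem~\ref{th:blocks}]
Suppose first that $\kappa_j=\kappa_2c^{j-2}$ for $j\ge3$, which includes the case where $R$ is constant. Then $\nu_n=\mu_n(0)$ for the forest weights $A(x)=1+cx$ and $B(x)=y(\kappa_1+\kappa_2x)$. With $\zeta=z/(1-cz)$ we have $A(\zeta)/\zeta+B(\zeta)=\Phi/z$. By~\eqref{eq:gf}, it follows that $zJ=\zeta K(0,\zeta)$. Hence~\eqref{eq:ASC} gives
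\[
J_m=q^{\binom{m+1}2}(-\kappa_2\zeta^2)^m\,\frac\zeta z\sum_{u\ge0}\qbin{u+m}m(-c\zeta)^u.
\]
This proves the assertions in the first case.

In the other case $R$ is not constant, and Lemma~\ref{lem:low} shows that $q^{m+1}$ divides $J_m$ for $m\ge2$. Suppose that $q^{m+2}$ divides $J_m$ for all large $m$. By the same lemma, $1/\Theta(u)$ is a polynomial in $u$, say of degree $d$. Then $Q=\sum_{m\le d}\theta_m(z)z^{d-m}(z-w)^m$ lies in $\mathbf k[[z]][w]$, and
\begin{equation}\label{eq:Q}
Q\cdot\bigl(R(z)-R(w)\bigr)=z^dR'(z)\,(z-w)
\end{equation}
in $\mathbf k[[z,w]]$. Indeed, by~\eqref{eq:Theta} this holds after the injective substitution $w=(1-u)z$.

Thus the series $R(w)$ is rational over the field $\mathbf k((z))$. Rationality means that the Hankel matrix of the coefficients has finite rank, so $R(w)$ is rational over $\mathbf k$. Write $R=N/M$ in lowest terms. By~\eqref{eq:Q}, the polynomial $R(z)M(w)-N(w)$ divides $(z-w)M(w)$ in $\mathbf k((z))[w]$. It is coprime to $M(w)$, so its degree in $w$ is at most $1$. As $R(z)\notin\mathbf k$, this degree is $\max(\deg M,\deg N)$. Therefore $R(w)=\kappa_1+\kappa_2w/(1-cw)$ for some $c$. This is the first case, a contradiction.
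\end{proof}

\section{Conclusion}

Lemma~\ref{lem:fact} reduces the inversion of $1-tX$, for any $X=B+AD$, to that of $1-zD$. This gives a Touchard-Riordan formula for increasing forests with arbitrary degree weights, and with it formulas for the Askey-Wilson moments and for left-reduced crossings.

For ordinary crossings with arbitrary block sizes, Proposition~\ref{prop:nc} is exact but is not a closed form. Theorem~\ref{th:blocks} shows that the remainder has quadratic exponents only for geometric weights. It does not exclude closed formulas of some other shape.

\end{document}
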